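\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cU{\mathcal{U}}
\def\px{\langle x\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Infinitely many solitary waves on the line]{Infinitely many solitary waves for nonlocal semilinear equations on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $|D|^\alpha u+u=|u|^{p-1}u$ on the real line, which governs the solitary waves of the fractional Schr\"odinger and Korteweg--de Vries equations. For $\alpha=2$ it has a single real solitary wave, up to sign and translation, and for $0<\alpha<2$ the positive solitary wave is known to be unique.\par
We prove that, if $1/2\leq\alpha<1$ and $p$ is slightly below the critical exponent, there are infinitely many real solitary waves, with arbitrarily many changes of sign. The cubic equation is included, for $\alpha$ slightly above $1/2$. We also show that, for all $0<\alpha<2$ and $p>1$, every real solitary wave has nonzero mass and decays exactly like $|x|^{-1-\alpha}$.
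\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to show that a nonlocal equation in one space dimension, with a pure power nonlinearity, can have infinitely many different solitary waves. We study real solutions, vanishing at infinity, of
\begin{equation}\label{equation}
|D|^\alpha u+u=|u|^{p-1}u,\qquad x\in\R,
\end{equation}
where $|D|^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$ and $p>1$. When $\alpha<1$ the critical exponent is
\[
p_*=\frac{1+\alpha}{1-\alpha}.
\]
A solution of \eqref{equation} gives a standing wave $e^{it}u(x)$ and a travelling wave $u(x-t)$, respectively, of
\[
i\psi_t=|D|^\alpha\psi-|\psi|^{p-1}\psi,\qquad v_t-(|D|^\alpha v)_x+(|v|^{p-1}v)_x=0 .
\]

Equation \eqref{equation} is the basic model in the class studied by Cappiello and Nicola \cite{CN}. For $0<\alpha<2$, their Theorem 1.1 states that a solution with $\px^{\eps}u\in L^\infty$ for some $\eps>0$ satisfies $\px^{1+\alpha}u\in L^\infty$, where $\px=(1+x^2)^{1/2}$. This applies to solutions of any sign, and it raises the question of which solutions there are.

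For $\alpha=2$ the phase plane shows that there is only one, up to sign and translation. Amick and Toland \cite{AT} proved that the Benjamin--Ono equation $|D|u+u=u^2$ also has only one solitary wave; there the nonlinearity forces $u>0$. For \eqref{equation} with $0<\alpha<2$, uniqueness of the ground state is due to Frank and Lenzmann \cite{FL}, see also \cite{FLS}. Uniqueness among all positive solutions was obtained by Fall and Weth \cite{FW} for $p=2$, and recently by Jiang, Zeng and Zhou \cite{JZZ} in general. In dimension $d\geq2$ there are in addition infinitely many radial solutions \cite{BL,Amb}, but the proof rests on the compact embedding of radial functions, which fails on the line. Decker, Demirkaya, Alexander and Kevrekidis \cite{DDAK} report stationary bound states of several solitons for $\alpha>2$, and none for $\alpha<2$. To the best of our knowledge, no sign-changing solitary wave of \eqref{equation} was known for any $0<\alpha<2$ and any $p$.

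Our main result shows that the classification valid for $\alpha=2$ fails in a strong way.

\begin{theorem}\label{mainteo}
For every $\bar\alpha\in[1/2,1)$ there exists $\delta_0>0$ with the following property. If
\[
1/2\leq\alpha\leq\bar\alpha,\qquad p_*-\delta_0<p<p_*,
\]
then \eqref{equation} has a sequence of real solutions $u_N\in H^\alpha(\R)\cap C^1(\R)$, with $\px^{1+\alpha}u_N\in L^\infty(\R)$, such that $u_N$ changes sign at least $N$ times and $\|u_N\|_{L^{p+1}}\to\infty$.
\end{theorem}

The number $\delta_0$ does not depend on $N$, so all these waves solve one and the same equation. The second result shows that they, and all other real solitary waves, attain the decay rate of \cite{CN}.

\begin{theorem}\label{mainteo2}
Let $0<\alpha<2$ and $p>1$. Let $u\not\equiv0$ be a real solution of \eqref{equation} with $\px^\eps u\in L^\infty(\R)$ for some $\eps>0$. Then $M=\int u\,dx\neq0$, and
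\[
\lim_{x\to\pm\infty}|x|^{1+\alpha}u(x)=\frac{\Gamma(1+\alpha)\sin(\pi\alpha/2)}{\pi}\,M .
\]
\end{theorem}

We describe the idea behind Theorem \ref{mainteo}. Let $K$ be the convolution kernel of $(1+|D|^\alpha)^{-1}$, and let $\Phi=-K'$, which behaves like $x^{-2-\alpha}$ as $x\to+\infty$. Distant waves with masses $q_1,\dots,q_n$, centred at $x_1<\dots<x_n$, interact like point charges. The force across the $\nu$-th gap is
\begin{equation}\label{forces}
F_\nu(q,x)=\sum_{\nu'\leq\nu<\nu''}q_{\nu'}q_{\nu''}\,\Phi(x_{\nu''}-x_{\nu'}),\qquad 1\leq\nu<n,
\end{equation}
and all these forces must vanish. We need waves with many different masses, and we obtain them as towers of $k$ concentrated bubbles of alternating signs, whose mass is proportional to $\sqrt k$. We then need arbitrarily long equilibria which survive small errors in the masses, uniformly in $n$. Here there are two obstacles. The force is almost homogeneous, so that dilation is almost a degenerate direction. Moreover, interactions beyond nearest neighbours cannot be neglected, since by Theorem \ref{mainteo2} there are no neutral waves. We choose the masses by a Wiener--Hopf factorization, and we replace each charge by a bound group of three. The second moments of these groups remove the degeneracy with the sign required by a discrete maximum principle.

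Bubble towers are known in bounded domains: see del Pino, Dolbeault and Musso \cite{DDM}, Pistoia and Weth \cite{PW}, Musso and Pistoia \cite{MP} and, for the fractional Laplacian, Cora and Iacopetti \cite{CI}. Our Lyapunov--Schmidt reduction follows the scheme of \cite{DDM,MP}. Constructions with an unbounded number of bumps, for local equations in dimension $d\geq2$, appear in \cite{CPS,AW} and, by balancing forces between bumps of both signs, in \cite{MPW}. There the interactions decay exponentially. The main new ingredient here is the family of equilibria in Section \ref{chains}.

Theorem \ref{mainteo} concerns exponents near $p_*$, and $\delta_0$ is not explicit. We do not treat $\alpha<1/2$, and we leave open whether sign-changing solitary waves exist for $1\leq\alpha<2$.

\section{Examples}
We give an application of Theorem \ref{mainteo}, and then the elementary equilibrium from which the construction starts.

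\medskip
\noindent\textbf{Example 1.} Fix $p\geq3$ and let $\alpha_p=(p-1)/(p+1)\geq1/2$. As $\alpha\downarrow\alpha_p$ we have $p_*\downarrow p$. Hence Theorem \ref{mainteo} applies for all $\alpha$ in an interval $(\alpha_p,\alpha_p+\eps_p)$. In particular
\[
|D|^\alpha u+u=u^3,
\]
the profile equation of the cubic fractional Schr\"odinger equation and of the modified fractional KdV equation, has infinitely many solitary waves for every $\alpha$ slightly larger than $1/2$. By \cite[Theorem 1.4]{CN}, each of them extends holomorphically to a strip.

\medskip
\noindent\textbf{Example 2.} Two charges are never in equilibrium. For the charges $1,-\theta,1$ at the points $-\ell,0,\ell$, both forces \eqref{forces} are equal to $\Phi(2\ell)-\theta\Phi(\ell)$. They vanish exactly when
\begin{equation}\label{theta}
\theta=\Phi(2\ell)/\Phi(\ell),
\end{equation}
and this ratio tends to $2^{-2-\alpha}$ as $\ell\to\infty$. Thus a large bound triple requires a finely tuned ratio of masses, and its size is determined by the second term in the expansion of $\Phi$.

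\section{Notation and preliminary results}
We write $g(u)=|u|^{p-1}u$ and $G(u)=|u|^{p+1}/(p+1)$. For $0<\alpha<2$, rotating the contour in the Fourier integral gives
\begin{equation}\label{kernel}
K(x)=\int_0^\infty e^{-t|x|}\varrho(t)\,dt,\qquad
\varrho(t)=\frac1\pi\,\frac{t^\alpha\sin(\pi\alpha/2)}{1+2t^\alpha\cos(\pi\alpha/2)+t^{2\alpha}}>0 .
\end{equation}
We have $\int K=1$, and \eqref{equation} reads $u=K*g(u)$. Convolution with $K$ gains $\alpha$ derivatives in the H\"older--Zygmund scale. Hence a bounded solution of $u=K*(g(u)+Y)$, with $Y\in C_0^\infty$, is $C^1$ with bounded derivative, and the same holds for $g(u)$.

The next formula is a version of the Hamiltonian identity of \cite{CS,FLS}.

\begin{proposition}\label{pro1}
Let $0<\alpha<2$, let $h\in C^1\cap L^1$ with $h,h'$ bounded, and let $u=K*h$. Then, for every $z\in\R$,
\[
-\int_z^\infty hu'\,dx=\iint_{x<z<x'}h(x)h(x')\Phi(x'-x)\,dx\,dx'=\int_0^\infty t\,h^-(t)h^+(t)\varrho(t)\,dt,
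\]
where $h^\pm(t)=\int_0^\infty e^{-tx}h(z\pm x)\,dx$.
\end{proposition}
\begin{proof}
If $K$ is replaced by $e^{-t|x|}$, the left-hand side is
\[
t\iint_{x'>z}\sgn(x'-x)e^{-t|x'-x|}h(x)h(x')\,dx\,dx'.
\]
The region $x,x'>z$ contributes nothing, by antisymmetry, and the rest equals $t\,h^-(t)h^+(t)$. We integrate against $\varrho$. This is legitimate because $|e^{-t|\cdot|}*h'|\leq2\|h'\|_\infty/t$ and $\int t^{-1}\varrho\,dt=1/2$.
\end{proof}

From now until the end of Section \ref{proofmain} we assume $1/2\leq\alpha\leq\bar\alpha<1$, and we set
\[
a=\frac{1-\alpha}{2}\leq\frac14,\qquad\beta=2+\alpha,\qquad\delta=p_*-p .
\]
Thus $p_*+1=1/a$ and $p_*\geq3$. Unless otherwise stated, the positive constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $\bar\alpha$. Let $K_0$, a constant multiple of $|x|^{-2a}$, be the kernel of $|D|^{-\alpha}$. From \eqref{kernel} we obtain $K\leq K_0$, $K(x)/K_0(x)\to1$ as $x\to0$, and
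\begin{gather}
K(x)\asymp|x|^{-2a}(1+|x|)^{-2\alpha},\label{Ksize}\\
\Phi(x)=c_1x^{-\beta}\big(1-c_2x^{-\alpha}+O(x^{-2\alpha})\big),\qquad x\geq1.\label{Phi}
\end{gather}
Here $c_1\asymp1$ and $c_2=2\cos(\pi\alpha/2)\Gamma(2+2\alpha)/\Gamma(2+\alpha)\asymp1$.

Let $U$ be the multiple of $(1+y^2)^{-a}$ which solves $U=K_0*U^{p_*}$. We set
\begin{gather*}
H=U^{p_*}\asymp\langle y\rangle^{-1-\alpha},\qquad I=\int H,\qquad S=\int HU,\\
Z_0=-aU-yU',\qquad Z_1=-U'.
\end{gather*}
We will use the nondegeneracy of $U$, see \cite{DDS}: if $|\phi|\leq CU$ and $\phi=K_0*(p_*U^{p_*-1}\phi)$, then $\phi$ is a linear combination of $Z_0$ and $Z_1$. (After stereographic projection, $\phi\mapsto K_0*(U^{p_*-1}\phi)$ acts on $\phi/U$ as a convolution on the circle. Its multipliers are proportional to $\Gamma(|n|+a)/\Gamma(|n|+1-a)$, and they equal $1/p_*$ only for $n=\pm1$.)

A \emph{bubble} $b$ has a scale $\mu=\mu_b\leq1/2$ and a centre $x_b$. With $y=(x-x_b)/\mu$ and $i=0,1$, we write
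\begin{gather*}
U_b=\mu^{-a}U(y),\qquad H_b=U_b^{p_*}=\mu^{a-1}H(y),\qquad V_b=K*H_b\leq U_b,\\
Z_{b,i}=\mu^{-a}Z_i(y),\qquad H_{b,i}=p_*U_b^{p_*-1}Z_{b,i}.
\end{gather*}
The functions $H_{b,0}$ and $H_{b,1}$ are $\mu\partial_\mu H_b$ and $\mu\partial_{x_b}H_b$. Hence $K_0*H_{b,i}=Z_{b,i}$, $|H_{b,i}|\leq CH_b$, and
\begin{equation}\label{moments}
\int H_b=I\mu^a,\quad\int H_{b,0}=aI\mu^a,\quad\int H_{b,1}=0,\quad\int H_bZ_{b,i}=0 .
\end{equation}
For a function $\varphi(y)$ we put
\[
[\varphi]_\mu=\|\varphi\|_{L^1}+\|\varphi\|_{L^{5/2}}+\sup_{|y|\geq2}|y|(1+\mu|y|)^\alpha|\varphi(y)| .
\]

\begin{proposition}\label{pro2}
{\rm(a)} We have $V_b\asymp\mu^aK(\mu+|x-x_b|)$. If $f(x)=\mu^{a-1}\varphi(y)$, then $K*|f|\leq C[\varphi]_\mu V_b$.\par
{\rm(b)} The number $m(\mu)=\|V_b\|_{L^2}^2$ has the form $\mu^{2a}R(\mu)$, where
\[
c\leq R(\mu)\leq C|\log\mu|,\qquad|\mu R'(\mu)|\leq CR(\mu)/|\log\mu| .
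\]
{\rm(c)} We have $|U_b-V_b|+|Z_{b,i}-K*H_{b,i}|\leq Cm(\mu)\mu^{-a}$, and
\[
\int H_{b,0}(V_b-U_b)=-\frac\alpha2m(\mu),\qquad\int H_{b,1}(V_b-U_b)=0 .
\]
\end{proposition}
\begin{proof}
(a) Let $D=\mu+|x-x_b|$. The region $|y|\leq1$ gives $V_b\geq c\mu^aK(D)$. In $\int K(x-z)|f(z)|\,dz$, the region $|z-x|\geq D/2$ contributes at most $C\mu^aK(D)\|\varphi\|_{L^1}$. Consider the region $|z-x|<D/2$. If $D\leq10\mu$, we use H\"older's inequality and $K_0\in L^{5/3}_{\rm loc}$, and obtain $C\mu^{-a}\|\varphi\|_{L^{5/2}}$. If $D>10\mu$, we have there $|f|\leq C[\varphi]_\mu\mu^aD^{-1}(1+D)^{-\alpha}$, while $\int_{|z|<D}K\leq CD(1+D)^\alpha K(D)$. In all cases $K*|f|\leq C[\varphi]_\mu\mu^aK(D)$. Finally, $[H]_\mu\leq C$.

(b) The function $\widehat H$ is a multiple of $|\xi|^{\alpha/2}$ times the modified Bessel function of the second kind of order $\alpha/2$; see \cite[Section 2]{CN}. It is positive and continuous, with $\widehat H\leq Ce^{-|\xi|/2}$ and $|\xi\widehat H'|\leq C|\xi|^\alpha e^{-|\xi|/2}$. Therefore
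\[
R(\mu)=\frac1{2\pi}\int\frac{\widehat H(\mu\xi)^2}{(1+|\xi|^\alpha)^2}\,d\xi\asymp\int_1^{1/\mu}\xi^{-2\alpha}\,d\xi\geq\mu^{2\alpha-1}|\log\mu|,
\]
and $|\mu R'(\mu)|\leq C\mu^{2\alpha-1}$.

(c) The Fourier transforms of the two differences are bounded by $C\mu^ae^{-\mu|\xi|/4}|\xi|^{-\alpha}(1+|\xi|^\alpha)^{-1}$, whose integral is at most $C\mu^aR(\mu)$. Next, $\int H_{b,i}U_b=0$ by \eqref{moments}, and $\int H_{b,1}V_b=0$ by parity. Finally,
\[
\int H_{b,0}V_b=\frac\mu2\,\partial_\mu\int H_bV_b=\frac\mu{4\pi}\,\partial_\mu\int\frac{\widehat H(\xi)^2}{\mu^\alpha+|\xi|^\alpha}\,d\xi=-\frac\alpha2m(\mu).\qedhere
\]
\end{proof}

We also recall the Poincar\'e--Miranda theorem. A continuous map from a box in $\R^m$ to $\R^m$ has a zero if, for each $j$, its $j$-th component is positive on one face of the $j$-th pair of opposite faces and negative on the other.

\section{Long chains of point charges}\label{chains}
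For $0<\eps\leq1$ let
\[
\kappa(x)=x^{-\beta}+\eps x^{-\beta-2},\qquad\vartheta=\frac56\Big(\frac34\Big)^{3+\alpha}.
\]
We begin with an equilibrium on the half-line.

\begin{proposition}\label{pro3}
There is a sequence $(Q_i)_{i\geq0}$ such that $(Q_{2i})$ and $(Q_{2i+1})$ converge,
\begin{equation}\label{Qbounds}
3/4\leq Q_{2i}\leq1,\qquad1/64\leq-Q_{2i+1}\leq\vartheta\inf_lQ_{2l},
\end{equation}
and $\sum_{0\leq i\leq j<l}Q_iQ_l\,\kappa(l-i)=0$ for every $j\geq0$.
\end{proposition}
\begin{proof}
For $n\in\mathbb Z$ let $s_n=\sum_{j\geq0}\kappa(|n|+1+2j)$. This sequence is even and summable, and $s_{n-1}-s_{n+1}=\sgn(n)\kappa(|n|)$, the right-hand side being $0$ for $n=0$. Write $\kappa(x)=\int_0^\infty e^{-tx}d\varsigma(t)$ with a positive measure $\varsigma$. Then
\[
\hat s(\xi):=\sum_ns_ne^{in\xi}=\int_0^\infty\frac{d\varsigma(t)}{2(\cosh t-\cos\xi)} .
\]
In particular $\hat s$ is positive, and smallest at $\xi=\pi$. Moreover $\hat s(0)=\sum_{n\geq1}n\kappa(n)$ and $\hat s(\pi)=\sum_{n\geq1}(-1)^{n-1}n\kappa(n)$, so that
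\begin{equation}\label{ratio}
\hat s(\pi)/\hat s(0)\geq1-2^{-\alpha}.
\end{equation}

The function $\hat s$ is a Stieltjes function of $w=1-\cos\xi$. By \cite[Theorem 7.3]{SSV} its reciprocal is a complete Bernstein function, that is, a positive mixture of $1$, $w$ and $w/(w+v)$, $v>0$. The Fourier coefficients of nonzero index of these functions are nonpositive. Hence $1/\hat s$ is a positive multiple of $1-\hat J$, where $J$ is a symmetric positive measure on $\mathbb Z$ of mass less than one. The Wiener--Hopf factorization for random walks \cite[Section XVIII.3]{Feller} then gives
\[
\frac1{\hat s(\xi)}={\rm const}\cdot|P(e^{i\xi})|^2,\qquad P(z)=\sum_{n\geq0}P_nz^n,
\]
with $P_0=1$, $P_n\leq0$ for $n\geq1$, and $\sum_{n\geq1}|P_n|<1$. Since $\hat s(\xi)P(e^{i\xi})$ is a multiple of $1/P(e^{-i\xi})$, we have $(s*P)_n=0$ for $n\geq1$.

Define $Q_i=0$ for $i<0$ and $Q_i=Q_{i-2}+P_i$ for $i\geq0$. Then, for $i\geq0$,
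\begin{equation}\label{balance}
\sum_lQ_l\sgn(l-i)\kappa(|l-i|)=\sum_l(Q_l-Q_{l-2})s_{l-i-1}=(s*P)_{i+1}=0 .
\end{equation}
Multiplying by $Q_i$ and summing over $0\leq i\leq j$, we obtain the last assertion.

The sequence $Q_{2i}$ decreases from $1$ to a limit $Q_+$, and $-Q_{2i+1}\geq0$ increases to a limit $Q_-$. We have $Q_+\mp Q_-=P(\pm1)>0$. With $\theta=Q_-/Q_+<1$, inequality \eqref{ratio} becomes $(1-\theta)^2\geq(1-2^{-\alpha})(1+\theta)^2$, that is,
\[
1+\theta^2\geq(2^{2+\alpha}-2)\theta .
\]
Since $\alpha\geq1/2$, this gives first $\theta<0.3$, and then $\theta\leq(2^{2+\alpha}-2.3)^{-1}$. The function
\[
(2^{2+\alpha}-2.3)(3/4)^{3+\alpha}=\tfrac{27}{16}(3/2)^\alpha-2.3\,(3/4)^{3+\alpha}
\]
is increasing and exceeds $6/5$ at $\alpha=1/2$. Hence $\theta\leq\vartheta$.

Next, $1=P(0)\leq\max_{|z|=1}|P|=P(-1)\leq1.3\,Q_+$. Thus $Q_+\geq3/4$ and $Q_+-Q_-\geq1/2$. Finally, we group the terms $l=2n,2n+1$ in \eqref{balance} with $i=0$. This gives $-Q_1\kappa(1)\geq\kappa(2)(Q_+-Q_-)\geq2^{-6}\kappa(1)$.
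\end{proof}

Given $N\geq1$, we keep $Q_0,\dots,Q_N$ and redefine $Q_i=Q_{2N-i}$ for $N<i\leq2N$. From now on the indices $i,l$ range from $0$ to $2N$, and \eqref{Qbounds} still holds. For $\rho=(\rho_0,\dots,\rho_{2N-1})$ and $0\leq j<2N$ we set
\[
d_{il}=\sum_{i\leq m<l}e^{\rho_m},\qquad T_j(\rho)=\sum_{i\leq j<l}Q_iQ_l\,\kappa(d_{il}).
\]

\begin{proposition}\label{pro4}
There are $\tau,\eps_0,c>0$, depending only on $\bar\alpha$, with the following property. If $\eps\leq\eps_0$, $N\geq N_0(\alpha,\eps)$, $\max_m|\rho_m|\leq\tau$ and $\rho_j=\pm\tau$, then $\pm T_j(\rho)\geq c\eps$.
\end{proposition}
\begin{proof}
\emph{Step 1.} We have $\max_j|T_j(0)|\to0$ as $N\to\infty$. By symmetry it suffices to take $j<N$, and we compare $T_j(0)$ with the vanishing sum of Proposition \ref{pro3}. The charges with $l\leq N$ are unchanged. Those with $N<l\leq3N/2$ are changed by $o(1)$, because the even and the odd subsequences converge. The terms with $l>3N/2$ contribute $O(N^{-\alpha})$ to either sum.

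\emph{Step 2.} Let $f(x)$ be either $x^{-\beta-1}$ or $x^{-\beta-1}+x^{-\beta-2}$. We claim that there is $\tau_0>0$ such that, whenever $j<m$ and $|f_{il}/f(l-i)-1|\leq\tau_0$,
\begin{equation}\label{positive}
\sum_{i\leq j,\ l>m}Q_iQ_lf_{il}\geq cf(m-j+3).
\end{equation}
The function $f$ is log-convex, and $f(4)/f(3)\geq\frac{15}{16}(3/4)^{3+\alpha}=\frac98\vartheta$. Therefore
\[
\vartheta f(n)\leq\tfrac89f(n+1)\qquad\text{for }n\geq3 .
\]
We group each odd $i\leq j$ with $i-1$, and each odd $l>m$ with $l+1$. The index $j$, if even, and the index $m+1$, if even, form groups of their own. Take one group on each side, let $n\geq2$ be the distance between them, and divide their contribution to $\sum Q_iQ_lf(l-i)$ by the two charges of even index. By \eqref{Qbounds}, for some $\theta_1,\theta_2\in[0,\vartheta]$ the result is one of the following:
\begin{itemize}
\item $f(n)$;
\item $f(n+1)-\theta_1f(n)\geq f(n+1)/9$, where $n$ is odd, hence $n\geq3$;
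\item $f(n+2)-(\theta_1+\theta_2)f(n+1)+\theta_1\theta_2f(n)$, which by log-convexity is at least
\[
\frac{\big(f(n+2)-\theta_1f(n+1)\big)\big(f(n+2)-\theta_2f(n+1)\big)}{f(n+2)}\geq\frac{f(n+2)}{81}.
\]
\end{itemize}
Since $f(n)\leq32f(n+2)$, each of these lower bounds survives, up to a factor $1/2$, when $f(l-i)$ is replaced by $f_{il}$ and $\tau_0$ is small. This proves \eqref{positive}.

\emph{Step 3.} For $m\neq j$,
\[
\frac{\partial T_j}{\partial\rho_m}=e^{\rho_m}\sum_{i\leq\min(j,m),\ l>\max(j,m)}Q_iQ_l\,\kappa'(d_{il}),
\]
and $-\kappa'(d_{il})=\beta(l-i)^{-\beta-1}(1+O(\tau+\eps))$. By \eqref{positive} this derivative is negative, if $\tau$ and $\eps_0$ are small. Hence, when $\rho_j=\pm\tau$,
\[
\pm T_j(\rho)\geq\pm T_j(\pm\tau,\dots,\pm\tau)=\pm e^{\mp\beta\tau}\big(T_j(0)+\eps(e^{\mp2\tau}-1)\Sigma_j\big),
\]
where $\Sigma_j=\sum_{i\leq j<l}Q_iQ_l(l-i)^{-\beta-2}$. By Step 1 it remains to show that $\Sigma_j\leq-c$ for large $N$.

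With the second choice of $f$ we have $n^{-\beta}-n^{-\beta-2}=(n-1)f(n)$. Moreover $l-i-1$ is the number of indices $m\neq j$ with $i\leq m<l$. Thus
\[
(1+\eps)\Sigma_j=T_j(0)-\sum_{m\neq j}\ \sum_{i\leq\min(j,m),\ l>\max(j,m)}Q_iQ_lf(l-i).
\]
By \eqref{positive} every inner sum is positive, and those with $|m-j|=1$ are at least $c$.
\end{proof}

The term $\eps x^{-\beta-2}$ in $\kappa$ was essential in this proof, and it is not present in $\Phi$. We now produce it by splitting each charge as in Example 2.

\begin{proposition}\label{pro5}
Let $\eta>0$ be small enough, depending only on $\bar\alpha$. Let $N\geq N_0(\alpha,\eta)$ and $n=6N+3$. Then there exist
\begin{itemize}
\item charges $q_1,\dots,q_n$ with $c\leq|q_\nu|\leq1$;
\item a box $\mathcal B\subset\R^{n-1}$ and a continuous family of configurations $x=(x_1,\dots,x_n)$, parametrized by $\mathcal B$, with $x_{\nu+1}-x_\nu\geq\eta^{-1/\alpha}/2$;
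\item an invertible linear map $\mathcal L$ of $\R^{n-1}$,
\end{itemize}
with the following property. If
\[
|\tilde q_\nu/q_\nu-1|\leq2\eta^{5/4}\quad\text{and}\quad|\tilde F_\nu-F_\nu(\tilde q,x)|\leq\eta^{10}\qquad\text{for all }\nu,
\]
then the $m$-th component of $\mathcal L\tilde F$ is positive on a fixed face of the $m$-th pair of faces of $\mathcal B$, and negative on the opposite face.
\end{proposition}
\begin{proof}
Let $\ell=\eta^{-1/\alpha}$ and $r=\ell\eta^{-1/2}$, and define $\theta$ by \eqref{theta}. By \eqref{Phi},
\[
\theta=2^{-\beta}\big(1+c_2(1-2^{-\alpha})\eta+O(\eta^2)\big).
\]
We use the charges $Q_0,\dots,Q_{2N}$ corresponding to $\eps=2\beta(\beta+1)\eta/(2-\theta)$. We replace each $Q_i$ by the three charges $Q_i(1,-\theta,1)/(2-\theta)$, at consecutive distances $\ell e^{w_i+z_i}$ and $\ell e^{w_i-z_i}$. The centre of charge of this triple is placed at $X_i$, where $X_0=0$ and $X_{i+1}-X_i=re^{\rho_i}$. The box $\mathcal B$ is
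\[
|\rho_j|\leq\tau\quad(0\leq j<2N),\qquad|w_i|\leq w_*,\quad|z_i|\leq\eta\quad(0\leq i\leq2N),
\]
with a small $w_*>0$ to be chosen. Note that $\eta^{10}\leq\eta^2r^{-\beta}$ and $r^{-\alpha}\leq\eta^{5/4}$.

Consider first the gap between the triples $j$ and $j+1$. Replacing $\tilde q$ by $q$ and $\Phi(x)$ by $c_1x^{-\beta}$ changes the force by $O(r^{-\beta}\eta^{5/4})$. After division by $Q_i$, the $i$-th triple has total charge $1$, first moment $0$ about $X_i$, and second moment $2\ell^2(2-\theta)^{-1}(1+O(w_*+\eta))$. We expand $x^{-\beta}$ to second order about $X_l-X_i=rd_{il}$, and use $\ell^2/r^2=\eta$. The value of $\tilde F$ at this gap is then
\begin{equation}\label{outer}
c_1r^{-\beta}\big(T_j(\rho)+O(w_*\eta)+O(\eta^{5/4})\big).
\end{equation}

Consider now the two gaps inside the $i$-th triple. The pairs of charges which are not both in this triple contribute $O(r^{-\beta})$, and $r^{-\beta}\leq\ell^{-\beta}\eta^{5/4}$. Hence the values of $\tilde F$ at the left and right gap are
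\[
\tilde F^\pm=\frac{Q_i^2}{(2-\theta)^2}\Big(\Phi(2\ell e^{w_i}\cosh z_i)-\theta\,\Phi(\ell e^{w_i\pm z_i})\Big)+O(\ell^{-\beta}\eta^{5/4}).
\]
By \eqref{Phi} this equals
\begin{equation}\label{inner}
\frac{c_1Q_i^2(2\ell e^{w_i})^{-\beta}}{(2-\theta)^2}\Big(\pm\beta z_i+c_2(1-2^{-\alpha})\eta\,(e^{-\alpha w_i}-1)+O(\eta^{5/4})\Big).
\end{equation}

Let $\mathcal L$ keep the components \eqref{outer} and replace each pair $\tilde F^\pm$ by its sum and difference. We choose first $w_*$ and then $\eta$ small. By Proposition \ref{pro4}, the quantity \eqref{outer} has the sign of $\rho_j$ when $|\rho_j|=\tau$. By \eqref{inner}, $\tilde F^+-\tilde F^-$ has the sign of $z_i$ when $|z_i|=\eta$, and $\tilde F^++\tilde F^-$ has the sign of $-w_i$ when $|w_i|=w_*$.
\end{proof}

\section{Towers of bubbles as point charges}\label{towers}
Fix an integer $\bar k$. We are given points $x_1<\dots<x_n$ with $x_{\nu+1}-x_\nu\geq d\geq4$, signs $\sigma_\nu=\pm1$, and integers $2\leq k_\nu\leq\bar k$. In this section $c$, $C$ and $O(\cdot)$ may depend on $\bar\alpha$ and $\bar k$, whereas $C_0$ depends only on $\bar\alpha$. The symbol $o(1)$ refers to $\delta\downarrow0$. Both this limit and the required smallness of $\delta$ are uniform in all the data except $\bar\alpha$ and $\bar k$. In particular, \emph{nothing depends on $n$}.

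Set $\hat\delta=a^2S\delta$, choose $\mu_*\leq1/2$ with $\frac\alpha2m(\mu_*)=\hat\delta$, and let $\gamma=\mu_*^a$. By Proposition \ref{pro2}(b),
\[
c\delta/|\log\delta|\leq\gamma^2\leq C_0\delta .
\]
The $\nu$-th tower consists of bubbles $b=(\nu,j)$, $1\leq j\leq k_\nu$, with signs $\sigma_b=(-1)^{j-1}\sigma_\nu$. It depends on parameters
\[
t_\nu,\ s_{\nu,j},\ \zeta_{\nu,j}\in[-1,1],\qquad1\leq j<k_\nu,
\]
and we put $\zeta_{\nu,k_\nu}=0$. Omitting the index $\nu$ from the parameters, the scales and centres are
\[
\mu_1^a=\sqrt k\,e^t\gamma,\quad x_{\nu,1}=x_\nu,\qquad\mu_{j+1}^a=\eps_j\mu_j^a,\quad x_{\nu,j+1}=x_{\nu,j}+\mu_j\zeta_j,
\]
where $\eps_j\asymp\delta$ is defined by
\begin{equation}\label{Ej}
E_j:=aI\eps_jU(\zeta_j)=(k-j)e^{s_j}\hat\delta,\qquad1\leq j<k .
\end{equation}
We set $\eps_k=E_k=0$. All scales satisfy $\mu_b\geq\delta^C$. By Proposition \ref{pro2}(b),
\begin{equation}\label{E0}
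E_0:=\frac\alpha2m(\mu_1)=ke^{2t}\hat\delta\,(1+o(1)),\qquad m(\mu_j)=o(\delta)\quad(j\geq2).
\end{equation}
The approximate solution and the two weights we use are
\[
\cU=\sum_b\sigma_bV_b,\qquad\omega=\sum_bH_b,\qquad W=\sum_bV_b=K*\omega .
\]

Let $\mathcal J_{\nu,j}$ be the interval with centre $x_{\nu,j}$ and radius $1$ if $j=1$, and radius $(\mu_j\mu_{j-1})^{1/2}$ if $j\geq2$. Let $\mathcal J_{\nu,k+1}=\emptyset$. These intervals are nested, and the bubble $b=(\nu,j)$ dominates on $\Omega_b=\mathcal J_{\nu,j}\setminus\mathcal J_{\nu,j+1}$. The relative size of the other bubbles is measured by
\[
\lambda_b=\min\big\{1,\ \delta(1+|y|^{2a}+|y-\zeta_b|^{-2a})\big\},\qquad y=(x-x_b)/\mu_b .
\]

\begin{proposition}\label{pro6}
We have $W^p\leq C\omega$ on $\R$, and $\lambda_b\geq c$ outside $\Omega_b$. On $\Omega_b$,
\begin{equation}\label{local}
\begin{gathered}
W-V_b+|U_b-V_b|+|Z_{b,i}-K*H_{b,i}|\leq C\lambda_bU_b,\\
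\omega-H_b\leq C\lambda_bH_b .
\end{gathered}
\end{equation}
Moreover,
\begin{gather}
K*(\lambda_b^{2/3}H_b)\leq C\delta^{2/3}V_b,\qquad\int\lambda_b^{4/3}H_bU_b\leq C\delta^{4/3},\label{lambda}\\
\sum_{b'\neq b}\int H_bV_{b'}\leq C\delta,\qquad\int_{\R\setminus\Omega_b}H_b(W+U_b)\leq C\delta^{4/3}.\label{inter}
\end{gather}
\end{proposition}
\begin{proof}
Let $b=(\nu,j)$. Outside $\Omega_b$ we have either $|y|^{2a}\geq c/\delta$ or $|y-\zeta_b|^{-2a}\geq c/\delta$, so $\lambda_b\geq c$. On $\Omega_b$ we have the following bounds.
\begin{itemize}
\item For $l<j$: $U_{\nu,l}\leq C\mu_{j-1}^{-a}\leq C\delta\mu_j^{-a}$.
\item For $l>j$: $U_{\nu,l}\leq C\mu_{j+1}^a|x-x_{\nu,j+1}|^{-2a}\leq C\delta\mu_j^{-a}|y-\zeta_b|^{-2a}$.
\item The other towers contribute at most $C\gamma\leq C\delta\mu_j^{-a}$ to $W$, by Proposition \ref{pro2}(a), and at most $C\gamma^{p_*}$ to $\omega$.
\item $|U_b-V_b|+|Z_{b,i}-K*H_{b,i}|\leq C\delta\mu_j^{-a}$, by Proposition \ref{pro2}(c).
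\end{itemize}
By the choice of the radii, the functions $U_{\nu,l}$, the number $\gamma$ and the two differences are also at most $CU_b$ on $\Omega_b$. This proves \eqref{local}.

On $\Omega_b$ we have $|\log U_b|\leq C|\log\delta|$, so $W^p\leq CU_b^p\leq CH_b$. Outside all the sets $\Omega_b$, let $\Sigma=\sum_\nu|x-x_\nu|^{-1-\alpha}\leq C$. There $W\asymp\gamma\Sigma$ and $\omega\asymp\gamma^{p_*}\Sigma$. Since $\gamma^\delta\to1$, we get again $W^p\leq C\omega$.

We have $[\lambda_b^{2/3}H]_{\mu_b}\leq C\delta^{2/3}$. For the two integral norms we use $4a/3<\alpha$ and $10a/3<1$. For the supremum we use $4a/3<\alpha$ when $|y|\leq1/\mu_b$, and $\mu_b^\alpha\leq\mu_b^{2a}\leq C\delta$ otherwise. Proposition \ref{pro2}(a) gives the first part of \eqref{lambda}. The second part holds because $HU\asymp\langle y\rangle^{-2}$ and $8a/3<1$.

The quantity $\int H_bV_{b'}$ is symmetric in $b,b'$. For $b'=(\nu,l)$ with $l>j$,
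\begin{equation}\label{same}
\int H_{b'}V_b\leq C\mu_l^a\mu_j^{-a}\leq C\delta^{\,l-j}.
\end{equation}
If $b'$ belongs to another tower $\nu'$, let $D=|x_\nu-x_{\nu'}|$. For $|x-x_\nu|\leq D/2$ we have $V_{b'}\leq C_0\mu_{b'}^aD^{-1-\alpha}$, and elsewhere $H_b\leq C_0\mu_b^aD^{-1-\alpha}$. Since $\int V_{b'}=I\mu_{b'}^a$,
\begin{equation}\label{other}
\int H_bV_{b'}\leq C_0\mu_b^a\mu_{b'}^a|x_\nu-x_{\nu'}|^{-1-\alpha}.
\end{equation}
These two bounds give the first part of \eqref{inter}. For the second part we use $\lambda_b\geq c$ outside $\Omega_b$, together with \eqref{lambda} and
\[
\sum_{b'\neq b}\int\lambda_b^{2/3}H_bV_{b'}=\sum_{b'\neq b}\int H_{b'}\,K*(\lambda_b^{2/3}H_b)\leq C\delta^{5/3}.\qedhere
\]
\end{proof}

Let $Y_0$ and $Y_1$ be multiples of a fixed even and a fixed odd smooth function, supported in $2\leq|y|\leq3$, such that $\int Y_iZ_{i'}=\delta_{ii'}$. Set $Y_{b,i}=\mu_b^{a-1}Y_i(y)$. Let $\mathcal X$ be the space of continuous functions with $\|\phi\|=\sup|\phi|/W<\infty$.

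\begin{proposition}\label{pro7}
For small $\delta$ there are $\phi\in\mathcal X$ and numbers $c_{b,i}$, depending continuously on the points $x_\nu$ and on the parameters, such that $u=\cU+\phi$ satisfies
\begin{equation}\label{projected}
u=K*h,\qquad h=g(u)+\sum_{b,i}c_{b,i}Y_{b,i},
\end{equation}
and $\int\phi H_{b,i}=0$ for all $b,i$. Moreover,
\begin{equation}\label{size}
\|\phi\|+\max|c_{b,i}|\leq C\delta^{2/3},\qquad\Big|g(u)-\sum_b\sigma_bH_b\Big|\leq C\sum_b\lambda_b^{2/3}H_b .
\end{equation}
\end{proposition}
\begin{proof}
We first consider, for $\psi\in\mathcal X$, the linear problem
\begin{equation}\label{linear}
\phi=K*f+\psi,\qquad f=g'(\cU)\phi+\sum c_{b,i}Y_{b,i},\qquad\int\phi H_{b,i}=0 .
\end{equation}
We claim that $\|\phi\|+\max|c_{b,i}|\leq C\|\psi\|$ for small $\delta$. Otherwise there is a sequence of such problems with $\delta\to0$, $\|\psi\|\to0$ and $\|\phi\|+\max|c_{b,i}|=1$. The function $\varphi=f/\omega$ is uniformly bounded, since $W^p\leq C\omega$, and
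\begin{equation}\label{split}
\phi=\sum_{b'}K*(\varphi H_{b'})+\psi .
\end{equation}

In each problem choose any bubble $b$, and pass to its variable $y$. Along a subsequence $\alpha$ converges, $\zeta_b\to\zeta$, $c_{b,i}\to\bar c_i$, and $\varphi\to\bar\varphi$ weakly-$*$ in $L^\infty$. Compact subsets of $\R\setminus\{\zeta\}$ eventually lie in $\Omega_b$, and $\lambda_b\to0$ uniformly on them. The kernels $\mu_b^{2a}K(\mu_b\,\cdot)$ are bounded by $K_0$ and converge to it. Hence, by \eqref{local} and \eqref{split}, $\mu_b^a\phi$ converges to $\bar\phi=K_0*(\bar\varphi H)$, locally uniformly on $\R\setminus\{\zeta\}$. By the definition of $f$ and \eqref{local}, $\varphi$ converges in the same sense, and
\[
\bar\phi=K_0*\big(p_*U^{p_*-1}\bar\phi+\bar c_0Y_0+\bar c_1Y_1\big),\qquad|\bar\phi|\leq CU .
\]
Testing with $p_*U^{p_*-1}Z_i$ gives $\bar c_i=0$, so $\bar\phi$ is a combination of $Z_0$ and $Z_1$. The orthogonality conditions pass to the limit, by \eqref{local} and \eqref{inter}. Therefore $\bar\phi=0$ and $\bar\varphi=0$.

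It follows that $[\varphi H]_{\mu_b}\to0$. For the supremum we use here that $|y|(1+\mu|y|)^\alpha H\leq C(|y|^{-1}+\mu)^\alpha$. Since $b$ was arbitrary, $[\varphi H]_{\mu_b}$ and $c_{b,i}$ tend to zero uniformly in $b$. Then \eqref{split} and Proposition \ref{pro2}(a) give $\|\phi\|\to0$, a contradiction.

For fixed data we have $W\asymp\px^{-1-\alpha}$. The map $\phi\mapsto K*(g'(\cU)\phi)$ is compact on $\mathcal X$. Indeed, the images of the unit ball are equicontinuous, and as $|x|\to\infty$ they equal $K(x)\int g'(\cU)\phi+o(|x|^{-1-\alpha})$, uniformly. By the Fredholm alternative, \eqref{linear} is uniquely solvable.

Now \eqref{projected} is \eqref{linear} with $\psi=K*(\mathcal E+\mathcal N(\phi))$, where
\[
\mathcal E=g(\cU)-\sum_b\sigma_bH_b,\qquad\mathcal N(\phi)=g(\cU+\phi)-g(\cU)-g'(\cU)\phi .
\]
On $\Omega_b$ we have $|g(\cU)-\sigma_bH_b|\leq C(\lambda_b+\delta|\log\delta|)H_b\leq C\lambda_b^{2/3}H_b$, by \eqref{local} and $\lambda_b\geq\delta$. Since $\lambda_b\geq c$ outside $\Omega_b$ and $W^p\leq C\omega$, we obtain $|\mathcal E|\leq C\sum_b\lambda_b^{2/3}H_b$ everywhere. Thus $\|K*\mathcal E\|\leq C\delta^{2/3}$ by \eqref{lambda}. Since $p>2$, on the unit ball of $\mathcal X$ we have
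\[
|\mathcal N(\phi)-\mathcal N(\tilde\phi)|\leq C(\|\phi\|+\|\tilde\phi\|)\,\|\phi-\tilde\phi\|\,\omega .
\]
The contraction principle gives $\phi$ and $c_{b,i}$, their continuous dependence, and the first bound in \eqref{size}. The second follows from $|g(u)-g(\cU)|\leq C\delta^{2/3}\omega$.
\end{proof}

We next compute the multipliers. In the $\nu$-th tower, let $D_{j,i}=-\sigma_{\nu,j}\,c_{(\nu,j),i}/\hat\delta$, and define
\[
A_{\nu,j}=\sum_{l>j}(D_{l,0}-\zeta_lD_{l,1})\quad(0\leq j<k),\qquad B_{\nu,j}=D_{j,1}\quad(1\leq j<k).
\]

\begin{proposition}\label{pro8}
For $1\leq j<k=k_\nu$ we have
\begin{align*}
A_{\nu,0}&=k(1-e^{2t})+e_\nu+o(1),\\
A_{\nu,j}&=(k-j)(1-e^{s_j})+o(1),\\
B_{\nu,j}&=-(k-j)e^{s_j}\frac{2\zeta_j}{1+\zeta_j^2}+e_{\nu,j}+o(1),
\end{align*}
where $|e_\nu|+|e_{\nu,1}|\leq C_0\bar kd^{-1-\alpha}$ and $e_{\nu,j}=0$ for $j\geq2$.
\end{proposition}
\begin{proof}
Let $b=(\nu,j)$. Since $\phi=K*(h-\sum\sigma_{b'}H_{b'})$ and $\int\phi H_{b,i}=0$,
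\[
\int\Big(g(u)-\sum_{b'}\sigma_{b'}H_{b'}+\sum_{b',i'}c_{b',i'}Y_{b',i'}\Big)\,K*H_{b,i}=0 .
\]
We have $|K*H_{b,i}|\leq CV_b$ and $|Y_{b',i'}|\leq CH_{b'}$. By \eqref{local}, \eqref{inter} and \eqref{size}, the terms containing $Y$ give $c_{b,i}+O(\delta^{5/3})$. By \eqref{lambda} and \eqref{inter},
\[
\sum_{b'\neq b}\int\lambda_{b'}^{2/3}H_{b'}V_b\leq C\delta^{2/3}\sum_{b'\neq b}\int H_bV_{b'}\leq C\delta^{5/3}.
\]
Using also \eqref{size}, the second part of \eqref{inter}, and $\lambda_{b'}\geq c$ on $\Omega_b$ for $b'\neq b$, we find
\[
-\sigma_bc_{b,i}=\int_{\Omega_b}\big(g(\sigma_bu)-H_b\big)\,K*H_{b,i}+O(\delta^{4/3}).
\]
On $\Omega_b$ we have $|\sigma_bu-U_b|\leq C\lambda_b^{2/3}U_b$ and $\delta|\log U_b|\leq C\lambda_b^{2/3}$. Taylor's formula gives
\[
g(\sigma_bu)-H_b=-\delta H_b\log U_b+p_*U_b^{p_*-1}(\sigma_bu-U_b)+O(\lambda_b^{4/3}H_b).
\]
By \eqref{local} and \eqref{lambda}, we may drop the remainder and replace $K*H_{b,i}$ by $Z_{b,i}$, with an error $O(\delta^{4/3})$. By \eqref{inter}, we may then extend the integral to $\R$, with an error $o(\delta)$. The term with $\phi$ vanishes by orthogonality, and the term with $\log\mu_b$ by \eqref{moments}. Hence
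\[
-\sigma_bc_{b,i}=-\delta\int HZ_i\log U+\int H_{b,i}(V_b-U_b)+\sum_{b'\neq b}\sigma_b\sigma_{b'}\int H_{b,i}V_{b'}+o(\delta).
\]

An integration by parts shows that the first term is $\hat\delta$ for $i=0$ and $0$ for $i=1$. By Proposition \ref{pro2}(c) and \eqref{E0}, the second term is $-E_0$ if $j=1$ and $i=0$, and $o(\delta)$ otherwise.

In the sum, the two adjacent bubbles of the same tower have $\sigma_b\sigma_{b'}=-1$. By Proposition \ref{pro2}(c), \eqref{moments} and dominated convergence,
\begin{align*}
\int H_{b,i}V_{\nu,j+1}&=\int H_{\nu,j+1}\,K*H_{b,i}=I\eps_jZ_i(\zeta_j)+o(\delta),\\
\int H_{b,0}V_{\nu,j-1}&=aI\eps_{j-1}U(\zeta_{j-1})+o(\delta)=E_{j-1}+o(\delta),\\
\int H_{b,1}V_{\nu,j-1}&=o(\delta).
\end{align*}
The remaining bubbles of this tower contribute $O(\delta^2)$, by \eqref{same}. By \eqref{other}, the other towers contribute $o(\delta)$ if $j\geq2$, and at most $C_0\bar k\gamma^2d^{-1-\alpha}\leq C_0\bar kd^{-1-\alpha}\hat\delta$ if $j=1$.

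Up to this last term and $o(\delta)$, we have obtained
\[
\hat\delta D_{j,0}=\hat\delta-E_{j-1}+I\eps_j\big(aU(\zeta_j)+\zeta_jU'(\zeta_j)\big),\qquad\hat\delta D_{j,1}=I\eps_jU'(\zeta_j).
\]
Thus $\hat\delta(D_{j,0}-\zeta_jD_{j,1})=\hat\delta-E_{j-1}+E_j$, with the same errors. We sum over $j$ and use \eqref{Ej}, \eqref{E0} and $U'/U=-2ay/(1+y^2)$.
\end{proof}

It remains to compute the forces between the towers. For $1\leq\nu<n$ let $z_\nu=(x_\nu+x_{\nu+1})/2$ and
\[
\mathcal F_\nu=-\sum_{b,i:\ x_b>z_\nu}c_{b,i}\int Y_{b,i}\,u'.
\]

\begin{proposition}\label{pro9}
With $\hat q_\nu=\sigma_\nu\sqrt{k_\nu}\,e^{t_\nu}$ we have
\[
\mathcal F_\nu=I^2\gamma^2\big(F_\nu(\hat q,x)+o(1)\big).
\]
If all the quantities $A_{\nu,j}$, $B_{\nu,j}$ and $\mathcal F_\nu$ vanish, then $u$ solves \eqref{equation}.
\end{proposition}
\begin{proof}
By \eqref{projected} and Proposition \ref{pro1},
\[
\mathcal F_\nu=\iint_{x<z_\nu<x'}h(x)h(x')\Phi(x'-x)\,dx\,dx'-G(u(z_\nu)),
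\]
and $G(u(z_\nu))\leq C\gamma^{p+1}=o(\gamma^2)$. By \eqref{size} we have $|h-\sum\sigma_bH_b|\leq C\sum\lambda_b^{2/3}H_b$.

Consider the intervals $|x-x_{\nu'}|\leq\mu_*^{1/4}$. Outside all of them,
\[
|h|\leq C\omega\leq C\gamma\,\mu_*^{\alpha-(1+\alpha)/4}=o(\gamma).
\]
On the $\nu'$-th interval, $\int|h|\leq C\gamma$ and $\int h=I\gamma(\hat q_{\nu'}+o(1))$, because only the first bubble of the tower contributes to leading order. Hence the pairs of intervals contribute $I^2\gamma^2(F_\nu(\hat q,x)+o(1))$ to the double integral. The rest is $o(\gamma^2)$. Here we use that
\[
\sum_{\nu'\leq\nu<\nu''}\Phi(x_{\nu''}-x_{\nu'}),\qquad\sum_{\nu'}K(z_\nu-x_{\nu'}),\qquad\iint_{x<0<x'}\Phi(x'-x)\,dx\,dx'
\]
are bounded independently of $n$.

If the $A_{\nu,j}$ and $B_{\nu,j}$ vanish, then all the multipliers vanish, except possibly $c_{b,1}$ for the innermost bubbles $b=(\nu,k_\nu)$. We have $\int hu'=0$ since $K$ is even, and $\int g(u)u'=0$. Thus $\sum c_{b,i}\int Y_{b,i}u'=0$. If also all $\mathcal F_\nu$ vanish, we obtain $c_{b,1}\int Y_{b,1}u'=0$ for each innermost bubble. But
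\[
\mu_b\int Y_{b,1}u'=-\int Y_1'(y)\,\mu_b^au\,dy=-\sigma_b+o(1)\neq0 .
\]
Hence $h=g(u)$.
\end{proof}

\section{Infinitely many solitary waves: proof of Theorem \ref{mainteo}}\label{proofmain}
Let $\eta$ be small, let $N\geq N_0(\alpha,\eta)$, and take $q_\nu$, $\mathcal B$ and $\mathcal L$ from Proposition \ref{pro5}. We apply Section \ref{towers} with
\[
\sigma_\nu=\sgn q_\nu,\qquad k_\nu=\lceil q_\nu^2/\eta^2\rceil,\qquad\bar k=\lceil\eta^{-2}\rceil,\qquad d=\eta^{-1/\alpha}/2 .
\]
With constants depending only on $\bar\alpha$, we have $k_\nu\geq c\bar k\geq2$ and $d^{-1-\alpha}\leq C\eta^2$. The positions range over the family given by $\mathcal B$, and the other parameters over
\[
|t_\nu|\leq\eta^{5/4},\qquad|s_{\nu,j}|\leq1,\qquad|\zeta_{\nu,j}|\leq1 .
\]
We fix $\eta$, depending only on $\bar\alpha$, so small that Proposition \ref{pro5} applies and the following two conditions hold.
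\begin{itemize}
\item The charges $\tilde q_\nu=\eta\hat q_\nu=q_\nu e^{t_\nu}(1+O(\eta^2))$ satisfy $|\tilde q_\nu/q_\nu-1|\leq2\eta^{5/4}$.
\item The errors in Proposition \ref{pro8} satisfy $|e_\nu|+|e_{\nu,1}|\leq k_\nu\eta^{5/4}/10$. This is possible because they are at most $Ck_\nu\eta^2$.
\end{itemize}
Now $\bar k$ is fixed too. All the terms $o(1)$ in Section \ref{towers} are therefore as small as we wish for $0<\delta<\delta_0$, where $\delta_0$ depends only on $\bar\alpha$, and not on $N$.

By Proposition \ref{pro8}, $A_{\nu,0}$ has the sign of $-t_\nu$ when $|t_\nu|=\eta^{5/4}$. For $j\geq1$, $A_{\nu,j}$ has the sign of $-s_{\nu,j}$ when $|s_{\nu,j}|=1$, and $B_{\nu,j}$ has the sign of $-\zeta_{\nu,j}$ when $|\zeta_{\nu,j}|=1$. By Proposition \ref{pro9}, the numbers $\tilde F_\nu=\eta^2I^{-2}\gamma^{-2}\mathcal F_\nu$ satisfy $|\tilde F_\nu-F_\nu(\tilde q,x)|\leq\eta^{10}$. So the components of $\mathcal L\tilde F$ have opposite signs on the corresponding faces of $\mathcal B$, by Proposition \ref{pro5}.

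The Poincar\'e--Miranda theorem gives a point at which $A_{\nu,j}$, $B_{\nu,j}$ and $\mathcal F_\nu$ all vanish. By Proposition \ref{pro9}, the corresponding function $u$ solves \eqref{equation}. It is $C^1$, and $\px^{1+\alpha}u$ is bounded because $u\in\mathcal X$. Also $u=K*g(u)\in H^\alpha$, because $g(u)\in L^2$.

By \eqref{local} and \eqref{size}, $u=\sigma_bU_b(1+o(1))$ on each interval $2\mu_b\leq x-x_b\leq3\mu_b$. Every tower contains bubbles of both signs. Hence $u$ changes sign at least $n=6N+3$ times, and $\int|u|^{p+1}\geq cn$. Since $N\geq N_0$ is arbitrary, the theorem follows.\qed

\section{Exact decay: proof of Theorem \ref{mainteo2}}
Here $0<\alpha<2$ and $p>1$. By \cite[Theorem 1.1]{CN} we have $|u|\leq C\px^{-1-\alpha}$, so Proposition \ref{pro1} applies to $h=g(u)$. Since $\int K=1$, we have $\int h=M$. Let
\[
\Pi(x)=\int_{-\infty}^xh(x')\,dx'.
\]
We claim that $\Pi$ attains neither its infimum nor its supremum.

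Suppose that $\Pi$ has a global minimum at $z$; for a maximum, replace $u$ by $-u$. Then $h(z)=0$, hence $u(z)=0$. Proposition \ref{pro1} gives
\[
\int_0^\infty t\,h^-(t)h^+(t)\varrho(t)\,dt=G(u(z))=0 .
\]
On the other hand, integrating by parts,
\[
\pm h^\pm(t)=t\int_0^\infty e^{-tx}\big(\Pi(z\pm x)-\Pi(z)\big)\,dx\geq0 ,
\]
and the inequality is strict for all $t>0$ unless $\Pi$ is constant on the corresponding half-line. So $\Pi$ is constant on one of the two half-lines, say on $(z,\infty)$. There $h=0$ and $u=0$. By \eqref{kernel}, for $x>z$,
\[
0=u(x)=\int_0^\infty e^{-t(x-z)}h^-(t)\varrho(t)\,dt .
\]
Since $h^-\leq0$, it follows that $h^-=0$. Thus $\Pi$ is constant on $\R$ and $u\equiv0$, a contradiction.

Since $\Pi(-\infty)=0$ and $\Pi(+\infty)=M$, the claim implies $M\neq0$. Finally, \eqref{kernel} shows that $|x|^{1+\alpha}K(x)\to\Gamma(1+\alpha)\sin(\pi\alpha/2)/\pi$ as $|x|\to\infty$. In $u(x)=\int K(x-x')h(x')\,dx'$, the region $|x'|\geq|x|/2$ contributes $O(|x|^{-p(1+\alpha)})$. Dominated convergence in the remaining region gives the stated limit.\qed

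\end{document}
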